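\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ind}{\mathrm{ind}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\area}{\mathrm{Area}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Min-max characterization of conformal eigenvalues]{A short proof of the min-max characterization of conformal eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
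Karpukhin and Stern proved that the conformal eigenvalues $\Lambda_1(M,c)$ and $\Lambda_2(M,c)$ of a closed surface are twice the min-max energies of certain families of maps to high-dimensional spheres. We give a short proof of both identities which uses no bubbling analysis. The main step is an elementary bound on the number of linearly independent components of a Ginzburg--Landau critical point, uniform in the relaxation parameter and in the dimension of the target. The same estimate yields the harmonic map attaining the first min-max energy. The argument also characterizes every $\Lambda_k(M,c)$ in terms of odd families.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Conformal eigenvalues}
Let $M$ be a closed connected surface, orientable or not, with a conformal class $c=[g]$. Write $0=\lambda_0(h)<\lambda_1(h)\leq\ldots$ for the Laplace eigenvalues of a metric $h$, and set
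$$
\Lambda_k=\Lambda_k(M,c)=\sup_{h\in c}\lambda_k(h)\area(M,h).
$$
These numbers are finite by a theorem of Korevaar~\cite{Korevaar}, see also~\cite{GNY}. Nadirashvili~\cite{Nad} and El Soufi--Ilias~\cite{ESI} showed that a maximizing metric comes from a harmonic map to a sphere, that is, from a critical point of $E(u)=\frac12\int_M|du|^2$ among sphere-valued maps. Karpukhin and Stern~\cite{KS} found that the values $\Lambda_1$ and $\Lambda_2$ can themselves be recovered from the variational theory of $E$. The purpose of this paper is to give a simpler proof of their result.

\subsection{Min-max characterization of $\Lambda_1(M,c)$ and $\Lambda_2(M,c)$}
We recall the definitions from~\cite{KS}. On the space $X=W^{1,2}(M,\R^{n+1})$, consider the Ginzburg--Landau energies
$$
E_\epsilon(u)=\int_M\frac12|du|^2+\frac{1}{4\epsilon^2}(1-|u|^2)^2.
$$
Given a collection $\Gamma$ of continuous families $y\mapsto F_y\in X$ with compact parameter space, put
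$$
\mE_\epsilon(\Gamma)=\inf_{F\in\Gamma}\max_yE_\epsilon(F_y),\qquad
\mE(\Gamma)=\sup_{\epsilon>0}\mE_\epsilon(\Gamma)=\lim_{\epsilon\to0}\mE_\epsilon(\Gamma).
$$
A conformal change of $g$ alters only the potential term, and only by bounded factors, so $\mE(\Gamma)$ does not depend on the choice of $g\in c$.

Let $\Bb$ be the closed unit ball of $\R^{n+1}$. The collection $\Gamma_n$ consists of the continuous maps $F\colon\Bb\to X$ with $F_a\equiv a$ for $|a|=1$, and $\mE_n:=\mE(\Gamma_n)$. We write $\ind_E$ for the Morse index of a harmonic map.

\begin{theorem}[Karpukhin--Stern~\cite{KS}]\label{first:thm}
There is $N=N(M,c)$ such that the following hold for all $n\geq N$.
\begin{itemize}
\item[(a)] $\mE_n=\frac12\Lambda_1(M,c)$.
\item[(b)] There is a smooth harmonic map $\Psi_n\colon M\to\Sph^n$ with $E(\Psi_n)=\mE_n$ and $\ind_E(\Psi_n)\leq n+1$.
\item[(c)] If $\Psi\colon M\to\Sph^n$ is any nonconstant harmonic map with $\ind_E(\Psi)\leq n+1$, for example $\Psi_n$, then its components lie in the first positive eigenspace of the possibly singular metric $|d\Psi|_g^2\,g$.
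\end{itemize}
\end{theorem}

For $b\neq0$, let $\tau_b$ be the reflection of $\R^{n+1}$ across $b^\perp$. The collection $\Gamma_{n,2}$ consists of the continuous maps $F\colon\Bb\times\Bb\to X$ such that
\begin{equation}\label{sym:eq}
F_{a,b}\equiv a\ \text{ for }|a|=1,\qquad F_{a,b}=\tau_b\circ F_{\tau_b(a),-b}\ \text{ for }|b|=1,
\end{equation}
and $\mE_{n,2}:=\mE(\Gamma_{n,2})$.

\begin{theorem}[Karpukhin--Stern~\cite{KS}]\label{second:thm}
There is $N=N(M,c)$ such that $\mE_{n,2}=\frac12\Lambda_2(M,c)$ for all $n\geq N$.
\end{theorem}

It is asked in~\cite{KS} whether the higher conformal eigenvalues have a similar description. Our proof gives one with almost no extra work. Let $\Gamma^{\mathrm{odd}}_{n,k}$ be the collection of continuous odd maps $\Sph^{k(n+1)}\to X$.

\begin{theorem}\label{odd:thm}
For every $k\geq1$ there is $N=N(M,c,k)$ such that $\mE(\Gamma^{\mathrm{odd}}_{n,k})=\frac12\Lambda_k(M,c)$ for all $n\geq N$.
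\end{theorem}

\subsection{Ideas of the proofs}
The lower bounds for the min-max energies are test function arguments. The difficulty lies in the upper bounds, and we prove these for each fixed $\epsilon$, without passing to a harmonic map.

A critical point $u$ of $E_\epsilon$ solves $\Delta u=Vu$ with $V=\epsilon^{-2}(1-|u|^2)$. If $2E_\epsilon(u)>\Lambda_k$, then $\Delta-V$ has at least $k+1$ negative eigenvalues. We show that each of $k+1$ negative directions can be used in all but a bounded number of the $n+1$ directions of the target. When $\int V$ is large, this is a trace computation. When $\int V$ is bounded, it holds because $u$ spans a subspace of bounded dimension. For the latter, we use that $f\,du-u\,df$ is divergence free for each component $f$ of $u$. Integrating over circles, we bound $\sup f^2$ by a weighted $L^2$ norm of $f$, and such an inequality bounds the dimension of the space of components.

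Thus, for large $n$, every critical point above the level $\frac12\Lambda_k$ has index greater than $k(n+1)$. By Morse theory, spheres of dimension less than $k(n+1)$ can then be filled inside any sublevel set above $\frac12\Lambda_k$. This produces the required families one cell at a time.

\subsection{Discussion}
The proof in~\cite{KS} first lets $\epsilon\to0$. It uses the energy identity of Lin--Wang~\cite{LW}, the semicontinuity of the index along a bubble tree, and index estimates for harmonic two-spheres from~\cite{Kar}. It then bounds the dimension spanned by the limiting maps through a second bubble tree construction, with neck estimates based on an isoperimetric inequality for minimal surfaces. For the first eigenvalue, Karpukhin, Kusner, McGrath and Stern~\cite[Section 3]{KKMS} gave a shorter argument. It also passes to harmonic maps first. It excludes concentration by means of the inequality $\Lambda_1>8\pi$, and obtains the dimension bound from the Bochner identity, following~\cite{KS2}. The existence of maximal metrics has other proofs~\cite{Pet,KNPP}, including a recent short one by Vinokurov~\cite{Vin} that works directly with maximizing measures.

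Here the identities in Theorems~\ref{first:thm}--\ref{odd:thm} are proved without any compactness theory for harmonic maps, small-energy regularity theorem, gap inequality or explicit test family. Apart from textbook facts, they rely on the finiteness of $\Lambda_k$ and on the classical index bound for min-max critical points. Only Theorem~\ref{first:thm}(b) requires a limit of maps, and there we use the inequality $\Lambda_1>8\pi$ as~\cite{KS} does. The paper~\cite{KS} also has separate existence results in target dimensions below $N$ and for the second min-max energy. We neither use nor reprove these.

Several ingredients are borrowed. The plan of comparing the Morse index with the index of $\Delta-V$ through a dimension bound is that of~\cite{KS}, and the count of variations normal to the span of a map comes from~\cite{Kar}. The test fields of Section~\ref{mass:sec} are classical, see~\cite{ES,KS2}. Lemma~\ref{mean:lem} adapts the proof of Wente's inequality~\cite{Wente} in polar coordinates~\cite{BC} to the conservation law for sphere-valued maps. These two tools were combined by H\'elein~\cite{Helein} to prove regularity, and~\cite{LW,DG} use related ideas for Ginzburg--Landau maps. The passage from a sup bound to a dimension bound is due to P.~Li~\cite{Li}. Odd families were used for the scalar equation by Gaspar and Guaraco~\cite{GG}. What we add is the resulting dimension bound at fixed $\epsilon$, and its use to fill spheres in sublevel sets.

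\subsection{Plan of the paper}
Section~\ref{prelim:sec} collects basic facts. Section~\ref{first:sec} contains all of the analysis, carried out for general $k$, and the proof of Theorem~\ref{first:thm}. Theorems~\ref{second:thm} and~\ref{odd:thm} are deduced in Section~\ref{second:sec}.

\subsection*{Notation convention}
We fix $g\in c$ and write $\Delta=d^*d$. Unless otherwise indicated, integrals are taken over $M$ with respect to $dv_g$. The letter $C$ denotes constants depending only on $(M,g)$, and in particular not on $n$ or $\epsilon$.

\section{Preliminaries}\label{prelim:sec}

\subsection{Schr\"odinger operators}
For a smooth function $V\geq0$, let
$$
Q_V(\phi)=\int|d\phi|^2-V|\phi|^2,
$$
and let $\mN(V)$ be the index of $Q_V$ on smooth scalar functions. If $V\not\equiv0$, this is the number of eigenvalues of the metric $Vg$ below $1$. When $V$ has zeros, these eigenvalues are defined by the Rayleigh quotient.

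\begin{lemma}\label{count:lem}
If $\int V>\Lambda_k$, then $\mN(V)\geq k+1$.
\end{lemma}
\begin{proof}
Let $\theta=\Lambda_k/\int V<1$. For $\delta>0$, the metric $(V+\delta)g$ has $\lambda_k\leq\theta$. Hence $\int|d\phi|^2\leq\theta\int(V+\delta)\phi^2$ on a space of dimension $k+1$. Since $V\not\equiv0$, there is $K=K(V)$ with $\int\phi^2\leq K\int(|d\phi|^2+V\phi^2)$. So on this space
$$
(1-K\delta)\int|d\phi|^2\leq(\theta+K\delta)\int V\phi^2,
$$
and $Q_V$ is negative definite there once $\delta$ is small.
\end{proof}

\subsection{Critical points and their index}
A critical point of $E_\epsilon$ solves $\Delta u=\epsilon^{-2}(1-|u|^2)u$. It is smooth by elliptic regularity, and $|u|\leq1$ by the maximum principle. The following definition lets us treat harmonic maps at the same time.

\begin{definition}
A \emph{solution with parameter $\epsilon\geq0$} is a smooth map $u\colon M\to\R^{n+1}$, together with a smooth function $V\geq0$, such that
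\begin{equation}\label{sol:eq}
\Delta u=Vu,\qquad 1-|u|^2=\epsilon^2V.
\end{equation}
\end{definition}

For $\epsilon>0$ these are the critical points of $E_\epsilon$. For $\epsilon=0$ they are the harmonic maps to $\Sph^n$, with $V=|du|^2$, and we set $E_0=E$. Testing~\eqref{sol:eq} with $u$ gives $\int|du|^2=\int V|u|^2$, so
\begin{equation}\label{energy:eq}
\int|du|^2\leq2E_\epsilon(u)=\int V|u|^2+\frac12V(1-|u|^2)\leq\int V.
\end{equation}
Testing with $\phi^2u$ and using $2|\phi||d\phi||du|\leq\frac12\phi^2|du|^2+2|d\phi|^2$ gives
\begin{equation}\label{cacc:eq}
\int\phi^2|du|^2\leq2\int V\phi^2+4\int|d\phi|^2.
\end{equation}

For $\epsilon>0$, the second variation is $\mH_u(v)=Q_V(v)+2\epsilon^{-2}\int\la u,v\ra^2$ on $X$. For $\epsilon=0$, it is $\mH_u(v)=Q_V(v)$ on the fields $v$ pointwise orthogonal to $u$. Its index is denoted by $\ind(u)$, so that $\ind=\ind_E$ when $\epsilon=0$. Set $P_uw=w-\la w,u\ra u$. Since $\la u,P_uw\ra=(1-|u|^2)\la w,u\ra$, in both cases we have
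\begin{equation}\label{hess:eq}
\mH_u(P_uw)=Q_V(P_uw)+2\int V(1-|u|^2)\la w,u\ra^2.
\end{equation}

Using a finite isothermal atlas, we fix $r_0>0$ and, for each $x\in M$, a conformal coordinate $z$ centered at $x$ and defined for $|z|\leq r_0$, in which $C^{-1}|dz|^2\leq g\leq C|dz|^2$. We write $D_r=D_r(x)=\{|z|<r\}$ and put $\epsilon_0=r_0/2$.

\subsection{Min-max critical points}
We use the following standard result.

\begin{theorem}[Lazer--Solimini~\cite{LS}, see {\cite[Chapter 10]{Ghou}}]\label{LS:thm}
Let $J$ be a $C^2$ functional on a Hilbert space $X$ which satisfies the Palais--Smale condition and has Fredholm Hessian at its critical points. Let $\sigma\colon\Sph^{m-1}\to X$ be continuous, and let $\ell$ be the infimum of $\max J\circ F$ over the continuous extensions $F$ of $\sigma$ to the closed $m$-ball. If $\ell>\max J\circ\sigma$, then $J$ has a critical point at level $\ell$ with Morse index at most $m$.
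\end{theorem}

This applies to $E_\epsilon$ for $\epsilon>0$. Indeed, its sublevel sets are bounded. Since $W^{1,2}$ embeds compactly in $L^4$, its gradient and its Hessian are compact perturbations of the identity.

\section{The min-max construction for the first eigenvalue}\label{first:sec}

\subsection{The lower bound}
The lower bounds all follow from the next observation, which is the argument of~\cite{LY,KS}.

\begin{lemma}\label{lower:lem}
Suppose that for every $F\in\Gamma$ and all $\psi_0,\ldots,\psi_{k-1}\in C^\infty(M)$ with $\int\psi_0=1$ and $\int\psi_i=0$ for $i\geq1$, some member $u=F_y$ satisfies $\int\psi_iu=0$ for all $i$. Then $2\mE(\Gamma)\geq\Lambda_k$.
\end{lemma}
\begin{proof}
Let $h=\beta g$ have unit area, and let $\phi_0=1,\phi_1,\ldots,\phi_{k-1}$ be its first $k$ orthonormal eigenfunctions. Taking $\psi_i=\beta\phi_i$, we find in each family a map $u$ with
$$
2E_\epsilon(u)\geq\lambda_k(h)\int\beta|u|^2\geq\lambda_k(h)\left(1-2\epsilon\|\beta\|_{L^2}E_\epsilon(u)^{1/2}\right).
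$$
Hence $2\mE(\Gamma)\geq\lambda_k(h)\big(1-2\epsilon\|\beta\|_{L^2}\mE(\Gamma)^{1/2}\big)$ if $\mE(\Gamma)$ is finite. Let $\epsilon\to0$ and take the supremum over $h$.
\end{proof}

For $F\in\Gamma_n$, the map $a\mapsto\int\psi_0F_a$ is the identity on $\partial\Bb$, so it has a zero. Therefore
\begin{equation}\label{lower:eq}
2\mE_n\geq\Lambda_1.
\end{equation}

\subsection{Stabilization}
The upper bounds come from the following theorem.

\begin{theorem}\label{gap:thm}
For every $k\geq1$ there is $N_k=N_k(M,g)$ with the following property. If $n\geq N_k$ and $u\colon M\to\R^{n+1}$ is a solution with parameter $\epsilon\in[0,\epsilon_0]$ and $\ind(u)\leq k(n+1)$, then
$$
\mN(V)\leq k\qquad\text{and}\qquad2E_\epsilon(u)\leq\int V\leq\Lambda_k.
$$
\end{theorem}

It rests on two estimates, proved in Sections~\ref{mass:sec} and~\ref{rank:sec}. Let $\rk(u)$ be the dimension of the space of functions $\{\la a,u\ra\mid a\in\R^{n+1}\}$.

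\begin{proposition}\label{mass:prop}
If $u$ is a solution with $\int V>4\Lambda_k$, then
$$
\ind(u)\geq(k+1)(n+1-56).
$$
\end{proposition}

\begin{proposition}\label{rank:prop}
If $u$ is a solution with parameter $\epsilon\in[0,\epsilon_0]$, then
$$
\rk(u)\leq C\Big(1+\int V\Big)^2.
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{gap:thm}]
Let $R$ be an integer larger than $56$ and than $C(1+4\Lambda_k)^2$, with $C$ as in Proposition~\ref{rank:prop}. Put $N_k=(k+1)R$. Suppose that $Q_V$ is negative definite on a space $W$ of dimension $k+1$. We claim that
$$
\ind(u)\geq(k+1)(n+1-R).
$$
If $\int V>4\Lambda_k$, this is Proposition~\ref{mass:prop}. Otherwise $\rk(u)\leq R$, so the space $Y=\{a\mid\la a,u\ra\equiv0\}$ has dimension at least $n+1-R$. Fields in $W\otimes Y$ are pointwise orthogonal to $u$, so $\mH_u=Q_V$ is negative definite on $W\otimes Y$. This proves the claim.

For $n\geq N_k$, the claim contradicts $\ind(u)\leq k(n+1)$. Hence $\mN(V)\leq k$, and the remaining inequalities follow from~\eqref{energy:eq} and Lemma~\ref{count:lem}.
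\end{proof}

\begin{proposition}\label{fill:prop}
Let $n\geq N_k$, $0<\epsilon\leq\epsilon_0$ and $L>\frac12\Lambda_k$. For $1\leq m\leq k(n+1)$, every continuous map $\sigma\colon\Sph^{m-1}\to\{E_\epsilon<L\}$ extends to a continuous map from the closed $m$-ball to $\{E_\epsilon<L\}$.
\end{proposition}
\begin{proof}
Otherwise the min-max value in Theorem~\ref{LS:thm} satisfies $\ell\geq L>\max E_\epsilon\circ\sigma$. Then there is a critical point with energy $\ell>\frac12\Lambda_k$ and index at most $k(n+1)$, contrary to Theorem~\ref{gap:thm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first:thm}, parts (a) and (c)]
Take $N=N_1$. The constant maps $a\in\Sph^n$ have zero energy. Proposition~\ref{fill:prop} with $k=1$ and $m=n+1$ therefore gives $\mE_\epsilon(\Gamma_n)\leq\frac12\Lambda_1$ for all $\epsilon\leq\epsilon_0$. Together with~\eqref{lower:eq}, this proves (a).

For (c), Theorem~\ref{gap:thm} with $\epsilon=0$ shows that $0$ is the only eigenvalue of $|d\Psi|^2g$ below $1$. By~\eqref{sol:eq}, the components of $\Psi$ lie in the eigenspace with eigenvalue $1$.
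\end{proof}

\subsection{Proof of Proposition~\ref{mass:prop}}\label{mass:sec}
Since $|u|\leq1$, the linear map $P_u$ has pointwise norm at most $1$. For a smooth map $w\colon M\to\R^{n+1}$ we have $d(P_uw)=P_u(dw)-\la w,du\ra u-\la w,u\ra du$. Hence
\begin{align*}
|d(P_uw)|^2&\leq2|dw|^2+4|\la w,du\ra|^2+4\la w,u\ra^2|du|^2,\\
|P_uw|^2&\geq|w|^2-2\la w,u\ra^2.
\end{align*}
Inserting these in~\eqref{hess:eq}, we obtain
\begin{equation}\label{S:eq}
\mH_u(P_uw)\leq\int\big(2|dw|^2-V|w|^2\big)+S(w),
\end{equation}
where $S$ is the nonnegative quadratic form
$$
S(w)=4\int|\la w,du\ra|^2+(|du|^2+V)\la w,u\ra^2.
$$

By Lemma~\ref{count:lem} applied to $V/4$, there is a space $W$ of dimension $k+1$ on which $4\int|d\phi|^2<\int V\phi^2$ for $\phi\neq0$. Give $W$ and $W\otimes\R^{n+1}$ the norm $\|w\|^2=\int V|w|^2$. On $W\otimes\R^{n+1}$, inequality~\eqref{S:eq} yields
$$
\mH_u(P_uw)\leq-\tfrac12\|w\|^2+S(w).
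$$
Let $\phi_0,\ldots,\phi_k$ be an orthonormal basis of $W$, and let $e_\alpha$ be the standard basis of $\R^{n+1}$. By~\eqref{cacc:eq} we have $\int\phi_i^2|du|^2\leq3$, so
$$
\operatorname{tr}S=\sum_{i,\alpha}S(\phi_ie_\alpha)\leq\sum_i\int\phi_i^2\big(8|du|^2+4V\big)\leq28(k+1).
$$
Thus at most $56(k+1)$ eigenvalues of $S$ are $\geq\frac12$. On the span of the other eigenvectors, $\mH_u(P_uw)<0$ for $w\neq0$. In particular $P_u$ is injective on this span, and the proposition follows.\qed

\subsection{Proof of Proposition~\ref{rank:prop}}\label{rank:sec}
The key is a mean value inequality for the components of the map
$$
\hat u=\tfrac12(3-|u|^2)u,
$$
which coincides with $u$ when $\epsilon=0$. We write $[\,\cdot\,]_{x,r}$ for the average over $D_r(x)$ with respect to Lebesgue measure in the coordinate $z$.

\begin{lemma}\label{mean:lem}
Let $u$ be a solution with parameter $\epsilon\geq0$, and let $0<r\leq r_0$ with $r\geq2\epsilon$. For $a\in\R^{n+1}$, put $f=\la a,u\ra$ and $\hat f=\la a,\hat u\ra$. Then for all $x\in M$,
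$$
\big|\hat f(x)-[\hat f]_{x,r}\big|^2\leq C\Big(1+\int_MV\Big)\int_{D_r(x)}|df|^2+(V+|du|^2)f^2.
$$
\end{lemma}
\begin{proof}
Consider the $\R^{n+1}$-valued one-form $\omega=f\,du-u\,df$. By~\eqref{sol:eq}, we have $d^*\omega=f\Delta u-u\Delta f=0$. Moreover, $d\hat f=\frac12(3-|u|^2)df-f\la u,du\ra$ and $\la\omega,u\ra=f\la u,du\ra-|u|^2df$, so
\begin{equation}\label{key:eq}
d\hat f=-\la\omega,u\ra+\tfrac32(1-|u|^2)\,df.
\end{equation}

From now on we use the flat metric in the coordinate $z=te^{i\theta}$. This changes norms and integrals by bounded factors. The equation $d^*\omega=0$ is conformally invariant, so $\int_0^{2\pi}\omega(\partial_t)\,d\theta=0$ on every circle $|z|=t$. Let $A(t)$ and $\bar u(t)$ be the means of $\hat f$ and $u$ over this circle. Then~\eqref{key:eq} gives
$$
2\pi A'(t)=-\int_0^{2\pi}\la\omega(\partial_t),u-\bar u(t)\ra\,d\theta+\frac32\int_0^{2\pi}(1-|u|^2)\,\partial_tf\,d\theta.
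$$
By Wirtinger's inequality, $\int_0^{2\pi}|u-\bar u(t)|^2d\theta\leq t^2\int_0^{2\pi}|du|^2d\theta$. Using Cauchy--Schwarz in $\theta$ and then in $t$, we get
\begin{equation}\label{radial:eq}
2\pi\int_0^r|A'|\,dt\leq\|\omega\|_{L^2(D_r)}\|du\|_{L^2(D_r)}+\frac32\int_{D_r}\frac{(1-|u|^2)|df|}{|z|}.
\end{equation}
The left side bounds $|\hat f(x)-[\hat f]_{x,r}|$, because $A(0)=\hat f(x)$ and $[\hat f]_{x,r}$ is a weighted mean of the values $A(t)$. The first term on the right has the required bound, since $|\omega|^2\leq2f^2|du|^2+2|df|^2$ and $\int|du|^2\leq\int V$.

The last term in~\eqref{radial:eq} vanishes if $\epsilon=0$. If $\epsilon>0$, we split it at $|z|=\epsilon$ and use the inequality
$$
\epsilon^{-1}(1-|u|^2)=\epsilon V\leq\sqrt V,
$$
which holds because $\epsilon^2V\leq1$. The outer part satisfies
$$
\int_{D_r\setminus D_\epsilon}\frac{(1-|u|^2)|df|}{|z|}\leq\int_{D_r}\sqrt V\,|df|\leq C\Big(\int_MV\Big)^{1/2}\|df\|_{L^2(D_r)}.
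$$
For the inner part, recall the interior estimate for the Euclidean Laplacian on discs of radii $1$ and $2$, namely $\|d\phi\|_{L^4(D_1)}\leq C(\|d\phi\|_{L^2(D_2)}+\|\Delta\phi\|_{L^2(D_2)})$. H\"older's inequality and this estimate, rescaled by $\epsilon$, give
$$
\int_{D_\epsilon}\frac{|df|}{|z|}\leq C\epsilon^{1/2}\|df\|_{L^4(D_\epsilon)}\leq C\big(\|df\|_{L^2(D_{2\epsilon})}+\|\epsilon Vf\|_{L^2(D_{2\epsilon})}\big).
$$
Since $|\epsilon Vf|^2\leq Vf^2$ and $D_{2\epsilon}\subset D_r$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rank:prop}]
Let $d\nu=(1+V+|du|^2)\,dv_g$. By~\eqref{energy:eq}, we have $\nu(M)\leq C(1+\int V)$. Every $f=\la a,u\ra$ satisfies $|f|\leq|\hat f|\leq\frac32|f|$ and $\int|df|^2=\int Vf^2$. So Lemma~\ref{mean:lem} with $r=r_0$ gives
$$
\sup_Mf^2\leq K\int f^2\,d\nu,\qquad\text{where }K=C\Big(1+\int V\Big).
$$
Let $\{f_i\}$ be an $L^2(\nu)$-orthonormal basis of the space of such functions. Fix $x\in M$ and apply the inequality to $f=\sum_if_i(x)f_i$ at the point $x$. This gives $\sum_if_i(x)^2\leq K$. Integrating against $\nu$, we conclude that $\rk(u)\leq K\nu(M)$.
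\end{proof}

The proofs of parts (a) and (c) of Theorem~\ref{first:thm} are now complete.

\subsection{Existence of the min-max harmonic maps}
It remains to prove part (b). We use three known facts.
\begin{itemize}
\item Every nonzero, finite, absolutely continuous measure on $\Sph^2$ is carried by some M\"obius transformation to a measure with center of mass $0$. Consequently $\Lambda_1(\Sph^2)=8\pi$ (Hersch~\cite{Hersch}).
\item If $M$ is not diffeomorphic to $\Sph^2$, then $\Lambda_1(M,c)>8\pi$ (Petrides~\cite{Pet}).
\item Continuous weakly harmonic maps are smooth, see~\cite{Helein}.
\end{itemize}

If $M$ is a sphere, let $\Psi_n$ be a conformal diffeomorphism onto an equatorial $\Sph^2\subset\Sph^n$. Its energy is $4\pi=\frac12\Lambda_1$. Each of the $n-2$ normal directions contributes $1$ to its index. Tangential variations contribute nothing, because conformal maps of $\Sph^2$ minimize energy in their degree. So we may assume that $\Lambda_1>8\pi$.

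Fix $n\geq N_1$ and a sequence $\epsilon_j\to0$. By~\eqref{lower:eq}, we have $\mE_{\epsilon_j}(\Gamma_n)>0$ for large $j$. Theorem~\ref{LS:thm} then gives solutions $(u_j,V_j)$ with $E_{\epsilon_j}(u_j)=\mE_{\epsilon_j}(\Gamma_n)$ and $\ind(u_j)\leq n+1$. By Theorem~\ref{gap:thm} and~\eqref{lower:eq},
$$
\mN(V_j)\leq1\qquad\text{and}\qquad\int V_j\to\Lambda_1.
$$
After passing to a subsequence, $V_j\,dv_g$ converges weakly to a measure $\mu$ of mass $\Lambda_1$, and $u_j\to\Psi$ weakly in $W^{1,2}$ and strongly in $L^2$. Since $\|1-|u_j|^2\|_{L^2}\to0$, we have $|\Psi|=1$ almost everywhere and $\hat u_j\to\Psi$ in $L^2$.

\smallskip\noindent\emph{Step 1: $\mu$ has no atoms.}
This argument is well known, see~\cite{Gir,Kok,Pet}. If $\int V_j\phi=0$, then $\phi$ is $Q_{V_j}$-orthogonal to the negative direction $1$, so $Q_{V_j}(\phi)\geq0$. Thus for all smooth $\phi$,
\begin{equation}\label{poinc:eq}
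\int V_j\phi^2-\frac{(\int V_j\phi)^2}{\int V_j}\leq\int|d\phi|^2.
\end{equation}
Fix $p\in M$ and let $\alpha=\mu(\{p\})$. There are smooth logarithmic cutoffs $0\leq\eta\leq1$, equal to $1$ near $p$, whose support and Dirichlet energy are arbitrarily small. Take $\phi=\eta$ in~\eqref{poinc:eq}, let $j\to\infty$, and then shrink the cutoff. We get $\alpha-\alpha^2/\Lambda_1\leq0$, so $\alpha=0$ or $\alpha=\Lambda_1$.

Suppose that $\alpha=\Lambda_1$. By Hersch's lemma, there are conformal embeddings $G_j\colon D_{r_0}(p)\to\Sph^2$ with $\int V_j\eta G_j=0$. Applying~\eqref{poinc:eq} to the components of $\eta G_j$ gives
$$
\int V_j\eta^2\leq\int\eta^2|dG_j|^2+|d\eta|^2\leq8\pi+\int|d\eta|^2.
$$
The same limits now give $\Lambda_1\leq8\pi$, a contradiction.

\smallskip\noindent\emph{Step 2: $u_j\to\Psi$ uniformly.}
Let $\delta>0$. By Step 1, each point has a cutoff $\eta$ as above with $\int\eta^2d\mu+\int|d\eta|^2<\delta$. By~\eqref{cacc:eq} and the compactness of $M$, there is $r\in(0,r_0]$ such that $\int_{D_r(x)}(V_j+|du_j|^2)\leq4\delta$ for all $x$ and all large $j$. Summing Lemma~\ref{mean:lem} over the components of $u_j$, we obtain for large $j$
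$$
\sup_{x\in M}\big|\hat u_j(x)-[\hat u_j]_{x,r}\big|^2\leq C(1+\Lambda_1)\delta.
$$
The averages $[\hat u_j]_{x,r}$ converge uniformly in $x$, because $\hat u_j$ converges in $L^2$. As $\delta$ is arbitrary, $\hat u_j$ is uniformly Cauchy. Thus $\Psi$ is continuous and $\hat u_j\to\Psi$ uniformly. The function $t\mapsto\frac12(3-t^2)t$ is a homeomorphism of $[0,1]$ fixing $1$. Hence $|u_j|\to1$ uniformly, and so $u_j\to\Psi$ uniformly.

\smallskip\noindent\emph{Step 3: the limit map.}
By Step 2,
$$
\int\la du_j,d(u_j-\Psi)\ra=\int V_j\la u_j,u_j-\Psi\ra\to0,
$$
so $u_j\to\Psi$ strongly in $W^{1,2}$. Test~\eqref{sol:eq} with $\phi u_j$, where $\phi$ is smooth, and pass to the limit. Since $\la\Psi,d\Psi\ra=0$, this gives $\mu=|d\Psi|^2dv_g$. In particular $2E(\Psi)=\Lambda_1$. Passing to the limit in $\Delta u_j=V_ju_j$ now gives $\Delta\Psi=|d\Psi|^2\Psi$ weakly, so $\Psi$ is a smooth harmonic map.

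Finally, let $v$ be a smooth field pointwise orthogonal to $\Psi$. Then $P_{u_j}v\to v$ uniformly and in $W^{1,2}$, so~\eqref{hess:eq} gives $\mH_{u_j}(P_{u_j}v)\to\mH_\Psi(v)$. If $\mH_\Psi$ is negative definite on a finite-dimensional space, then so is the form $v\mapsto\mH_{u_j}(P_{u_j}v)$ for large $j$. Hence $\ind_E(\Psi)\leq n+1$. Taking $\Psi_n=\Psi$ completes the proof of Theorem~\ref{first:thm}.\qed

\section{The min-max construction for the higher eigenvalues}\label{second:sec}

\subsection{The second eigenvalue}
The lower bound needs a topological lemma. It is a form of~\cite[Lemma 4.2]{KS}, which builds on an argument of Petrides~\cite{PetS}. Related degree arguments appear in~\cite{FL,Kim}. We prove it by comparison with a model section.

\begin{lemma}\label{zero:lem}
Let $I\colon\Bb\times\Bb\to\R^{n+1}\times\R^{n+1}$ be continuous. Suppose that $I(a,b)=(a,0)$ for $|a|=1$, and that $I(\tau_b(a),-b)=(\tau_b\times\tau_b)I(a,b)$ for $|b|=1$. Then $I$ has a zero.
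\end{lemma}
\begin{proof}
Identify $(a,b)$ with $(\tau_b(a),-b)$ whenever $|b|=1$. The quotient $Z$ of $\Bb\times\Bb$ is a disc bundle over $\R\mathbb P^{n+1}$, so it is a compact manifold of dimension $2n+2$ with boundary $\{|a|=1\}$. Gluing the fibers of the trivial bundle by $\tau_b\times\tau_b$ gives a vector bundle of rank $2n+2$ over $Z$. Smooth structures are obtained by extending the identification to $(a,b)\sim(\tau_b(a),-b/|b|^2)$ for $|b|$ near $1$.

The map $I$ is a section of this bundle. So is $I_0(a,b)=(a,b)$, because $\tau_b(b)=-b$. On $\partial Z$, each section $(1-t)I+tI_0$ has first component $a\neq0$. The mod $2$ intersection number with the zero section is invariant under homotopies that do not vanish on $\partial Z$, see~\cite[Chapter 5]{Hirsch}. It equals $1$ for $I_0$, which has a single nondegenerate zero. Hence $I$ has a zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second:thm}]
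Let $F\in\Gamma_{n,2}$, and let $\psi_0,\psi_1$ be as in Lemma~\ref{lower:lem}. By~\eqref{sym:eq}, the map $I(a,b)=(\int\psi_0F_{a,b},\int\psi_1F_{a,b})$ satisfies the hypotheses of Lemma~\ref{zero:lem}. Hence $2\mE_{n,2}\geq\Lambda_2$.

Now let $n\geq N_2$, $0<\epsilon\leq\epsilon_0$ and $L>\frac12\Lambda_2$. We construct $F\in\Gamma_{n,2}$ with values in $\{E_\epsilon<L\}$. Let $\varnothing=\Sph^{-1}\subset\Sph^0\subset\ldots\subset\Sph^n$ be the standard equators, with closed hemispheres $\Sph^i_\pm$, and set
$$
Z_i=(\Sph^n\times\Bb)\cup(\Bb\times\Sph^i).
$$
On $Z_{-1}$, put $F_{a,b}\equiv a$. This satisfies~\eqref{sym:eq}.

Suppose that $F$ is defined on $Z_{i-1}$ and satisfies~\eqref{sym:eq} there, where $0\leq i\leq n$. The set $\Bb\times\Sph^i_+$ is a closed ball of dimension $n+1+i$, and it meets $Z_{i-1}$ exactly in its boundary. Extend $F$ over it by Proposition~\ref{fill:prop}. Then define $F_{a,b}=\tau_b\circ F_{\tau_b(a),-b}$ for $b\in\Sph^i_-$. This agrees with the previous definition on $Z_{i-1}$. It takes values in $\{E_\epsilon<L\}$ because $E_\epsilon$ is $O(n+1)$-invariant. Since $\tau_{-b}=\tau_b=\tau_b^{-1}$, condition~\eqref{sym:eq} holds on all of $Z_i$.

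We arrive at $Z_n=\partial(\Bb\times\Bb)$, and one more application of Proposition~\ref{fill:prop}, with $m=2(n+1)$, extends $F$ to $\Bb\times\Bb$. Thus $\mE_\epsilon(\Gamma_{n,2})\leq\frac12\Lambda_2$ for all $\epsilon\leq\epsilon_0$.
\end{proof}

\subsection{Odd families}

\begin{proof}[Proof of Theorem~\ref{odd:thm}]
For $F\in\Gamma^{\mathrm{odd}}_{n,k}$, the map $y\mapsto(\int\psi_iF_y)_{0\leq i<k}$ from $\Sph^{k(n+1)}$ to $\R^{k(n+1)}$ is odd. It has a zero by the Borsuk--Ulam theorem, so Lemma~\ref{lower:lem} gives $2\mE(\Gamma^{\mathrm{odd}}_{n,k})\geq\Lambda_k$.

Conversely, let $n\geq N_k$, $0<\epsilon\leq\epsilon_0$ and $L>\frac12\Lambda_k$. Send $\Sph^0$ to a pair of opposite constant unit vectors. For $m=1,\ldots,k(n+1)$ in turn, extend the map from $\Sph^{m-1}$ to $\Sph^m_+$ by Proposition~\ref{fill:prop}, and then to $\Sph^m_-$ by oddness. Since $E_\epsilon$ is even, the result is an odd family in $\{E_\epsilon<L\}$. Hence $2\mE(\Gamma^{\mathrm{odd}}_{n,k})\leq\Lambda_k$.
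\end{proof}

\end{document}
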